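\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{qu}{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}

\title{A Littlewood--Offord theorem for linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be independent random elements of a connected complex linear algebraic group $G$, none of which is concentrated on a coset of a proper algebraic subgroup. We prove that $X_1\cdots X_n$ lies in any given proper subvariety with probability $O(n^{-1/2})$, uniformly in the distributions of the $X_i$. Such bounds were known for vector groups and for semisimple groups. The order $n^{-1/2}$ is best possible whenever $G\ne[G,G]$, and for the remaining groups the probability is exponentially small.
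\end{abstract}

\section{Introduction}

Let $a_1,\dots,a_n$ be nonzero complex numbers and let $\xi_1,\dots,\xi_n$ be independent uniform signs. Sharpening an estimate of Littlewood and Offord~\cite{LO}, Erd\H os~\cite{Erd} showed that $a_1\xi_1+\dots+a_n\xi_n$ takes each value with probability $O(n^{-1/2})$. The strength of this bound is its uniformity: the steps may all have different distributions, and nothing is assumed about their sizes or their arithmetic.

One way to extend this theorem is to replace the target point by a larger set. Fox, Kwan and Spink~\cite{FKS} proved the bound $n^{-1/2+o(1)}$ for sums of vectors and for o-minimal targets without line segments. Grebennikov and Kwan~\cite{GK} proved optimal bounds for all subvarieties of $\CC^d$, assuming that the vectors span $\CC^d$ robustly. Another way is to keep the target point and replace addition by a non-commutative group law. This was done by Tiep and Vu~\cite{TV}, Nguyen~\cite{Ng}, and Ju\v skevi\v cius and \v Semetulskis~\cite{JS}.

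Here we make both changes at once. All algebraic groups are over $\CC$, and \emph{closed}, \emph{dense} and \emph{connected} refer to the Zariski topology. A walk can stay inside a closed subgroup forever, so the condition $a_i\ne0$ has to be replaced by the following one.

\begin{defn}
Let $\beta>0$. A random element $X$ of a connected linear algebraic group $G$ is \emph{$\beta$-dispersed} if $\Pr(X\in gH)\le1-\beta$ for every $g\in G$ and every proper closed subgroup $H<G$.
\end{defn}

\begin{qu}\label{qu}
If $X_1,\dots,X_n$ are independent and $\beta$-dispersed, and $V$ is a proper subvariety of $G$, how large can $\Pr(X_1\cdots X_n\in V)$ be?
\end{qu}

For vector groups this is essentially the problem solved in \cite{GK}. For unipotent groups the product is a polynomial of bounded degree in the steps, so the question belongs to the polynomial Littlewood--Offord problem, where the optimal bound is now known~\cite{Gre}. For semisimple groups, Becker and Breuillard~\cite{BB} proved a uniform exponential bound, following results for a fixed step distribution such as \cite{Aoun,LM}. Spink~\cite{Spink} proved polynomial bounds for certain walks in o-minimal groups, under a geometric restriction on the target. These results leave open the case of a general group, in which unipotent, toral and semisimple parts interact. We have not seen a conjecture for this case in print. Our main theorem settles it.

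\begin{thm}\label{thm:main}
Let $G\le\GL_m(\CC)$ be a closed connected subgroup, and let $V\subsetneq G$ be the common zero set in $G$ of some polynomials of degree at most $D$ in the matrix entries. If $X_1,\dots,X_n$ are independent $\beta$-dispersed elements of $G$, then
\[
\Pr(X_1\cdots X_n\in V)\le \frac{C}{\sqrt n},
\]
where $C$ depends only on $m$, $D$ and $\beta$.
\end{thm}

For example, suppose that $a_i\ne0$ and that no $\lambda_i\in\CC^\times$ is a root of unity. Taking $G=\CC\times\CC^\times$, we find that $p(\sum a_i\xi_i,\prod\lambda_i^{\xi_i})=0$ has probability $O_D(n^{-1/2})$ for every nonzero polynomial $p$ of degree at most $D$.

The order $n^{-1/2}$ is attained in every group with $G\neq[G,G]$. Indeed, such a group has a surjective homomorphism $\chi$ onto $\CC$ or $\CC^\times$. Choose $g$ with $\chi(g)$ of infinite order, and a finite set $S$ generating a dense subgroup of $V=\ker\chi$. If each $X_i$ is uniform on $S\cup\{1,g,g^{-1}\}$, then $\chi(X_1\cdots X_n)$ is a lazy simple random walk on a copy of $\ZZ$. The next theorem shows that when $G=[G,G]$ the probability is exponentially small, which completes the answer to Question~\ref{qu}.

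\begin{thm}\label{thm:exp}
In the setting of Theorem~\ref{thm:main}, let $P$ be the last term of the derived series of $G$, and write $Y=X_1\cdots X_n$. Then
\[
\Pr(Y\in V\text{ and }YP\not\subseteq V)\le Ce^{-cn},
\]
where $C,c>0$ depend only on $m$, $D$ and $\beta$.
\end{thm}

Becker and Breuillard announce in \cite{BB} an extension of their spectral gap theorem to perfect groups, by a more involved version of their method, and that extension should also give Theorem~\ref{thm:exp}. Our contribution to this theorem is a short deduction from the semisimple case.

Any proof of Theorem~\ref{thm:main} has to use some arithmetic. Suppose that $g$ generates a dense subgroup of $G$, and let each $X_i$ be uniform on $\{1,g\}$. Applying the theorem to translates of $V$ and letting $n\to\infty$ shows that $g^j\in V$ for only $O_{m,D}(1)$ integers $j$. This is a uniform form of the Skolem--Mahler--Lech theorem. Accordingly, Theorem~\ref{thm:main} fails in characteristic $p$, by an example going back to Lech~\cite{Lech}. If $g=(t,1-t)$ with $t$ transcendental, then $g^{p^e}$ lies on the curve $x+y=1$ for every $e$, so some translate of this curve has probability $\Omega(n^{-1/2}\log n)$.

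\subsection{A linear formulation}

It is convenient to work with subspaces in place of varieties, and with steps that take few values.

\begin{defn}
A random element of a connected linear algebraic group $G$ is \emph{$k$-generating} if it takes values in a finite set $S$, each value has probability at least $1/k$, and $S$ is not contained in a coset of a proper closed subgroup. The last condition means that $S^{-1}S$ generates a dense subgroup.
\end{defn}

This property is preserved by translations and by surjective homomorphisms of algebraic groups. In Section~\ref{sec:prelim} we deduce Theorem~\ref{thm:main} from the following statement. Note that for a vector $v$ and a subspace $W$, the condition $gv\in W$ makes sense for $g\in\PGL_m(\CC)$.

\begin{thm}\label{thm:linear}
Let $G\le\PGL_m(\CC)$ be closed and connected, and let $X_1,\dots,X_n$ be independent $k$-generating elements of $G$. Let $v\in\CC^m$, and let $W\subseteq\CC^m$ be a subspace such that $gv\notin W$ for some $g\in G$. Then $\Pr(X_1\cdots X_nv\in W)\le C_{m,k}/\sqrt n$.
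\end{thm}

\subsection{Decoupling and inverse theorems}

The proof of Theorem~\ref{thm:linear} separates a spread-out case, treated by intersecting translates of the target, from a concentrated case, treated by an inverse theorem and a point count. This division was used for sums of vectors in \cite{FKS,GK}. The form it takes here is as follows.

Suppose that for some nontrivial normal subgroup $K$, the walk spreads out every subspace that is not $K$-invariant. A decoupling inequality (Section~\ref{sec:decoupling}) then lets us replace $v$ by a $K$-invariant subspace, and induction applies. If instead some such subspace is not spread out, we show that a long stretch of the walk is confined to polynomially many cosets of a smaller normal subgroup (Section~\ref{sec:invariant}). After boundedly many repetitions, the only case left is that in which the walk has polynomially large point probabilities in $G$ itself.

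In this case we prove that the walk is spread along the cosets of an infinite cyclic central subgroup, and a theorem of Schmidt bounds the number of relevant points in each coset. If $G$ is non-abelian then it must be nilpotent, and commutators provide progressions much longer than $\sqrt n$, so small powers of $n$ may be lost (Section~\ref{sec:nonabelian}). If $G$ is abelian then only a constant factor may be lost, and $G$ may have torsion. We prove an inverse theorem of this precision in Section~\ref{sec:abelian}.

\section{Preliminaries on dispersed steps}\label{sec:prelim}

In this section we reduce to generating steps and to subspaces, and we state the external results that we need. We begin with a criterion for density. A related bounded generation lemma for semisimple groups appears in \cite{BB}.

\begin{lem}\label{lem:criterion}
Every closed connected $G\le\GL_m(\CC)$ has a rational representation $\pi$ of dimension $O_m(1)$ with the following property. If $H\le G$ is closed, $\spn\pi(H)=\spn\pi(G)$ and $H[G,G]=G$, then $H=G$.
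\end{lem}

\begin{proof}
By Jordan's theorem there is $N=N(m)$ such that every finite linear group in dimension at most $m^2$ satisfies the law $x^Ny^N=y^Nx^N$. Let $\pi=\Ad\oplus\Ad^{\otimes N}$, and let $H$ be as in the statement. The Lie algebra $\mathfrak h$ is invariant under $\Ad(H)$, and hence under $\Ad(G)$. So the identity component $H^0$ is normal in $G$. Put $Q=G/H^0$, and let $\alpha$ be the action of $G$ on $\mathfrak g/\mathfrak h$.

Since $\alpha(H)$ is finite, we have $\alpha(x)^N\alpha(y)^N=\alpha(y)^N\alpha(x)^N$ for $x,y\in H$. This identity is linear in $\pi(x)$ and linear in $\pi(y)$, so it holds for all $x,y\in G$. The $N$th powers are dense in $G$, so $\alpha(G)=\Ad(Q)$ is abelian, and $Q$ is nilpotent. On the other hand, $Q/[Q,Q]$ is connected, and it is finite because $H[G,G]=G$. Thus $Q$ is both nilpotent and perfect, so it is trivial.
\end{proof}

\begin{lem}\label{lem:samples}
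There is $k=k(m)$ such that the following holds. If $X$ is a $\beta$-dispersed element of a closed connected $G\le\GL_m(\CC)$, then with probability at least $\beta^k$, a list of $k$ independent copies of $X$ is not contained in a coset of a proper closed subgroup.
\end{lem}

\begin{proof}
Expose copies $x_0,x_1,\dots$ one at a time, and let $H_j$ be the closure of the group generated by $x_0^{-1}x_1,\dots,x_0^{-1}x_j$. The quantity $\dim\spn\pi(H_j)+\dim(H_j[G,G])$ is nondecreasing and is $O_m(1)$. It suffices to show that if $H_j\ne G$, then the next copy increases it with probability at least $\beta$.

If $\spn\pi(H_j)\ne\spn\pi(G)$, apply the definition of dispersion to the proper closed subgroup $\{g:\pi(g)\in\spn\pi(H_j)\}$. Otherwise, by Lemma~\ref{lem:criterion}, the connected abelian group $G/H_j[G,G]$ is nontrivial. Its torsion subgroup is an increasing union of finite subgroups. So with probability at least $\beta$ the element $x_0^{-1}x_{j+1}$ has infinite order in this quotient, and then the second summand increases.
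\end{proof}

It follows that it is enough to prove Theorems~\ref{thm:main} and~\ref{thm:exp} for $k$-generating steps. Indeed, we may sample $X_i$ by drawing $k$ independent copies and then choosing one of them uniformly. Condition on all the copies. By Lemma~\ref{lem:samples} and the Chernoff bound, except with probability $e^{-\Omega(\beta^kn)}$, at least $\beta^kn/2$ of the steps are now $k$-generating. We condition on the other steps and absorb their values into neighbouring generating steps.

Next, let $\mathcal F$ be the space of polynomials of degree at most $D$ on $m\times m$ matrices, with the action $(gh)(x)=h(xg)$. Let $W=\{h\in\mathcal F:h(1)=0\}$, and let $U\subseteq\mathcal F$ be spanned by the polynomials defining $V$. For a subgroup $K$, write $KU$ for the sum of the subspaces $gU$ with $g\in K$. Then
\begin{equation}\label{eq:linearise}
g\in V\iff gU\subseteq W,\qquad\qquad gP\subseteq V\iff gPU\subseteq W.
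\end{equation}
In particular, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:linear}, applied to the image of $G$ in $\PGL(\mathcal F)$ and to any $v\in U$ that does not vanish identically on $G$.

We will use the following four theorems. The last is needed only for Theorem~\ref{thm:exp}.

\begin{thm}[Schmidt~\cite{Sch}]\label{thm:schmidt}
For each $m$ there is $M_m$ such that the zero set of any complex linear recurrence sequence $(u_j)_{j\in\ZZ}$ of order at most $m$ is a union of at most $M_m$ single integers and infinite arithmetic progressions.
\end{thm}

\begin{thm}[Shalom and Tao~\cite{ST}]\label{thm:gromov}
For each $d$ there is $r_0$ with the following property. If $\Sigma$ is a finite symmetric subset of a group, $1\in\Sigma$, and $|\Sigma^r|\le r^d$ for some $r\ge r_0$, then $\langle\Sigma\rangle$ has a nilpotent subgroup of finite index.
\end{thm}

\begin{thm}[Pinelis~\cite{Pin}]\label{thm:pinelis}
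If $(M_t)_{t=0}^T$ is a martingale in a Hilbert space and $\|M_t-M_{t-1}\|\le\sigma_t$ always, then $\Pr(\|M_T-M_0\|\ge u)\le2\exp(-u^2/(2\sum_t\sigma_t^2))$ for all $u>0$.
\end{thm}

\begin{thm}[Becker and Breuillard~{\cite[Theorem 1.1]{BB}}]\label{thm:gap}
For each $d$ there is $\varepsilon_d>0$ with the following property. Let $Q\le\GL_d(\CC)$ be a nontrivial connected semisimple group, and let $\Sigma$ be a finite set generating a dense subgroup $\Gamma\le Q$. Then for every $f\in\ell^2(\Gamma)$ there is $s\in\Sigma$ with $\|sf-f\|\ge\varepsilon_d\|f\|$.
\end{thm}

From now on $G$ and $X_1,\dots,X_n$ are as in Theorem~\ref{thm:linear}, the support of $X_i$ is $S_i$, and $Y=X_1\cdots X_n$. A \emph{block} is an interval in $\{1,\dots,n\}$; when $G$ is abelian, every subset counts as a block. For a block $I$, let $Y_I$ be the product of the $X_i$ with $i\in I$, in increasing order. For a subspace $U$, put
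\[
\rho(I)=\max_{g}\Pr(Y_I=g),\qquad\qquad\rho(I;U)=\max_{U'}\Pr(Y_IU=U').
\]
If $I\subseteq J$ are blocks then $Y_J=aY_Ib$, where the pair $(a,b)$ is independent of $Y_I$.

Implicit constants may depend on $m$, $k$ and the fixed parameters $A,\gamma,\varepsilon$ in the statement at hand. We always assume that $n$ is large in terms of these. An unadorned norm $\|f\|$ of a function is its $\ell^2$ norm.

\section{A decoupling inequality for subspaces}\label{sec:decoupling}

In this section we treat the spread-out case. The argument is an iterated Cauchy--Schwarz inequality, of the kind used in \cite{CTV,FKS}. Adding subspaces corresponds to intersecting translates of a variety.

\begin{lem}\label{lem:decoupling}
Let $K$ be a normal subgroup of $G$, let $0\le\eta\le1$, and let a block $J$ be divided into consecutive blocks $J_1,\dots,J_m$. Suppose that $\rho(J_i;U)\le\eta$ for every $i$ and every subspace $U$ that is not $K$-invariant. Then, for all subspaces $U,W\subseteq\CC^m$,
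\[
\Pr(YU\subseteq W\text{ and }YKU\not\subseteq W)\le2\eta^{1/2^m}.
\]
\end{lem}

\begin{proof}
Since $K$ is normal, $gKU=KgU$ for all $g\in G$. So after conditioning on the steps outside $J$ and translating $U$ and $W$, we may replace $Y$ by $Y_J$. Call a subspace $U'$ \emph{good} if $U'\subseteq W$ and $KU'\not\subseteq W$. We must bound the probability that $Y_JU$ is good. A sum of two good subspaces is good, and no translate of a $K$-invariant subspace is good.

Let $p_i$ be the supremum of $\Pr(Y_{J_1}\cdots Y_{J_i}U\text{ is good})$ over subspaces with $\dim U\ge m-i$. Then $p_0=0$. For $i\ge1$, consider such a subspace $U$, which we may assume is not $K$-invariant. Let $T=Y_{J_1}\cdots Y_{J_{i-1}}$, and let $R,R'$ be copies of $Y_{J_i}$, independent of each other and of $T$. Cauchy--Schwarz over $T$ gives
\[
\Pr(TRU\text{ is good})^2\le\Pr(TRU\text{ and }TR'U\text{ are good})\le\Pr(RU=R'U)+p_{i-1},
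\]
because $\dim(RU+R'U)>\dim U$ whenever $RU\ne R'U$. Hence $p_i^2\le\eta+p_{i-1}$, and $p_i\le2\eta^{1/2^i}$ follows by induction.
\end{proof}

\section{Almost invariant vectors}\label{sec:invariant}

In this section we study what happens when the hypothesis of Lemma~\ref{lem:decoupling} fails. The conclusion will be expressed in the following terms.

\begin{defn}
Let $K$ be a normal subgroup of $G$. A block $I$ is \emph{$A$-confined modulo $K$} if some union of at most $n^A$ cosets of $K$ contains $Y_I$ with probability at least $1-A/n$.
\end{defn}

By conditioning, this property passes to sub-blocks. Also, a block that is $A$-confined modulo $K$ and $A'$-confined modulo $K'$ is $(A+A')$-confined modulo $K\cap K'$.

We first find a function that is almost fixed by a long stretch of the walk. Pigeonholing $\ell^2$ norms for such a purpose is a standard device; see for example \cite{Ng,Tao}.

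\begin{lem}\label{lem:invariant}
Fix $A\ge1$ and $0<\varepsilon\le1/4$. Let $G$ act on a set $\Omega$, let $x\in\Omega$, and let $J$ be an interval with $|J|\ge n^{1/2}$ and
\[
\kappa:=\sum_{y\in\Omega}\Pr(Y_Jx=y)^2\ge n^{-A}.
\]
Then there are an interval $I\subseteq J$ with $|I|\ge n^{-\varepsilon}|J|$ and a nonnegative unit vector $f\in\ell^2(\Omega)$ with $\|f\|_1^2\le1/\kappa$, such that the set $B=\{g\in G:\|gf-f\|\le n^{-\varepsilon/5}\}$ has the following properties.
\begin{enumerate}
\item[(i)] $\Pr(Y_I\in yB)\ge1-1/n$ for some $y\in G$.
\item[(ii)] There is a finite symmetric set $\Sigma\ni1$, generating a dense subgroup of $G$, such that $\Sigma^r\subseteq B$ for $r=\lfloor|I|^{1/2}\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=n^{-\varepsilon/5}$ and $\eta=n^{-\varepsilon/2}$. Write $J=[a_0,b_0]$, and let $f_t$ be the distribution of $X_t\cdots X_{b_0}x$ for $a_0\le t\le b_0+1$. Then $f_t=\E X_tf_{t+1}$, so
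\begin{equation}\label{eq:variance}
\|f_{t+1}\|^2-\|f_t\|^2=\E\|X_tf_{t+1}-f_t\|^2.
\end{equation}
Thus $\|f_t\|^2$ increases from $\kappa$ to $1$. Divide $J$ into $q=\lfloor n^\varepsilon/2\rfloor$ intervals of length at least $n^{-\varepsilon}|J|$. One of them, say $I=[a,b]$, satisfies
\[
\|f_a\|^2\ge\kappa^{1/q}\|f_{b+1}\|^2\ge(1-\eta)\|f_{b+1}\|^2.
\]
Let $h_t=f_t/\|f_{b+1}\|$ and $f=h_{b+1}$, so that $\|f\|_1^2\le1/\kappa$. Put $\sigma_t^2=k(\|h_{t+1}\|^2-\|h_t\|^2)$. Then $\sum_{t\in I}\sigma_t^2\le k\eta$, and \eqref{eq:variance} gives $\|sh_{t+1}-h_t\|\le\sigma_t$ for all $s\in S_t$.

For $a\le u\le b+1$, the sequence $(X_u\cdots X_th_{t+1})_{t=u-1}^b$ is a martingale that starts at $h_u$, and its increments have norms at most $\sigma_t$. By Theorem~\ref{thm:pinelis},
\[
\Pr\big(\|X_u\cdots X_bf-h_u\|\ge\delta/4\big)\le2\exp\big(-\delta^2/(32k\eta)\big)\le1/n.
\]
In particular there is $y_u\in G$ with $\|y_uf-h_u\|\le\delta/4$. Taking $y=y_a$ proves (i).

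For (ii), choose $t\in I$ with $\sigma_t^2\le k\eta/|I|$. Each element of $S_t^{-1}S_t$ moves $h_{t+1}$ by at most $2\sigma_t$. A product of $r$ such elements therefore moves $h_{t+1}$ by at most $2\sqrt{k\eta}\le\delta/2$, and moves $y_{t+1}f$ by at most $\delta$. So we can take $\Sigma=y_{t+1}^{-1}S_t^{-1}S_ty_{t+1}$.
\end{proof}

When the action is free, the set $B$ is small.

\begin{fact}\label{fact:free}
If a group acts freely on a set and $F\ne0$ is a nonnegative summable function on that set, then at most $2\|F\|_1^2/\|F\|^2$ group elements $g$ satisfy $\|gF-F\|\le\|F\|$.
\end{fact}

\begin{proof}
Each such $g$ has $\langle gF,F\rangle\ge\|F\|^2/2$, and freeness gives $\sum_g\langle gF,F\rangle\le\|F\|_1^2$.
\end{proof}

Now let $\Omega$ be a $G$-orbit of subspaces of $\CC^m$. Let $\cA(\Omega)$ be the algebra of matrices that preserve every member of $\Omega$. Let $K(\Omega)$ be the kernel of the action of $G$ on $\Omega$; it consists of the elements of $G$ whose lifts to $\GL_m(\CC)$ lie in $\cA(\Omega)$. We obtain a free action by passing to tuples. Put $t=m^2$, and let $\Omega^*\subseteq\Omega^t$ be the set of tuples $(U_1,\dots,U_t)$ such that every matrix preserving $U_1,\dots,U_t$ lies in $\cA(\Omega)$. Then $\Omega^*$ is $G$-invariant, and $G/K(\Omega)$ acts freely on it.

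The next lemma uses a linear version of escape from subvarieties (compare \cite{EMO,BB}).

\begin{lem}\label{lem:tuples}
Let $c_0=(2t)^{-2t}$, and let $\Sigma\ni1$ be a symmetric set generating a dense subgroup of $G$. Let $f\in\ell^2(\Omega)$ be a nonnegative unit vector with $\|sf-f\|\le c_0$ for all $s\in\Sigma$. Then the restriction $F$ of $f^{\otimes t}$ to $\Omega^*$ satisfies
\[
\|F\|\ge c_0,\qquad\|F\|_1\le\|f\|_1^t,\qquad\|gF-F\|\le t\|gf-f\|\quad\text{for all }g\in G.
\]
\end{lem}

\begin{proof}
Only the first inequality needs proof. Let $\mu$ be the probability measure $f^2$. Fix a matrix $\alpha\notin\cA(\Omega)$ and let $Z=\{U\in\Omega:\alpha U\subseteq U\}$. We claim that $\mu(Z)\le1-1/(2t)$.

The spaces $\spn\{w\alpha w^{-1}:w\in\Sigma^j\}$ stop growing before $j=t$. The final one is invariant under conjugation by $\Sigma$, and hence by $G$. So there are $w_1,\dots,w_t\in\Sigma^t$ such that the matrices $w_i\alpha w_i^{-1}$ span all conjugates of $\alpha$ under $G$. A subspace lying in every $w_iZ$ would be preserved by all these conjugates, which would force $\alpha\in\cA(\Omega)$. Thus $\bigcap_iw_iZ=\emptyset$, and $\mu(w_iZ)\le1-1/t$ for some $i$. The claim follows, since
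\[
|\mu(w_iZ)-\mu(Z)|\le2\|w_if-f\|\le2tc_0\le1/(2t).
\]

Now sample $U_1,\dots,U_t$ independently from $\mu$, and consider the algebra of matrices preserving $U_1,\dots,U_j$. It has dimension $t$ when $j=0$. By the claim, as long as it differs from $\cA(\Omega)$, the next sample lowers its dimension with probability at least $1/(2t)$. Therefore $\|F\|^2=\Pr((U_1,\dots,U_t)\in\Omega^*)\ge(2t)^{-t}$.
\end{proof}

\begin{cor}\label{cor:confined}
Fix $A\ge1$ and $0<\varepsilon\le1/4$. Let $U$ be a subspace with orbit $\Omega$, and let $J$ be an interval with $|J|\ge n^{1/2}$ and $\rho(J;U)\ge n^{-A}$. Then some interval $I\subseteq J$ with $|I|\ge n^{-\varepsilon}|J|$ is $O(1)$-confined modulo $K(\Omega)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:invariant} with $x=U$, noting that $\kappa\ge n^{-2A}$. Since $\Sigma\subseteq B$, Lemma~\ref{lem:tuples} applies to $f$. Every $g\in B$ satisfies $\|gF-F\|\le tn^{-\varepsilon/5}\le\|F\|$. By Fact~\ref{fact:free}, the set $B$ meets at most $2c_0^{-2}n^{2At}$ cosets of $K(\Omega)$.
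\end{proof}

\section{An exponential bound}\label{sec:exp}

We now have what we need for Theorem~\ref{thm:exp}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Section~\ref{sec:prelim}, we may take the steps to be $k$-generating and pass to the image of the group in $\PGL(\mathcal F)$. We rename this image $G$, and we rename $\dim\mathcal F$ as $m$. The image of $P$ is still the last term of the derived series. By \eqref{eq:linearise} and Lemma~\ref{lem:decoupling} with $K=P$, it suffices to prove that $\rho(I;U)\le e^{-\Omega(|I|)}$ for every interval $I$ and every subspace $U$ that is not $P$-invariant.

Let $\Omega$ be the orbit of such a $U$. Since $P\not\subseteq K(\Omega)$, the group $G/K(\Omega)$ is not solvable. So it has a nontrivial semisimple quotient $Q$ with trivial centre, and the adjoint representation embeds $Q$ in $\GL_t(\CC)$, where $t=m^2$. Fix $i$, let $\Sigma=S_i^{-1}S_i$, and let $\Gamma$ be the image of $\langle\Sigma\rangle$ in $Q$. Every point of $\Omega^*$ has stabiliser $K(\Omega)$, so choosing orbit representatives gives a $\langle\Sigma\rangle$-equivariant map $\phi:\Omega^*\to\Gamma$.

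Let $f\in\ell^2(\Omega)$ be a nonnegative unit vector. We claim that some $s\in\Sigma$ has $\|sf-f\|\ge c_1$, where $c_1=c_0\min(1,\varepsilon_t/t)$. Otherwise, take $F$ from Lemma~\ref{lem:tuples}, and let $F'(\gamma)$ be the norm of the restriction of $F$ to $\phi^{-1}(\gamma)$. Then $\|F'\|=\|F\|\ge c_0$, and
\[
\|sF'-F'\|\le\|sF-F\|<tc_1\le\varepsilon_t\|F'\|
\]
for all $s\in\Sigma$. This contradicts Theorem~\ref{thm:gap}.

If $X_i'$ is an independent copy of $X_i$, the claim gives
\[
\|\E X_if\|^2=1-\tfrac12\E\|X_if-X_i'f\|^2\le1-c_1^2/k^2.
\]
So the distribution of $Y_IU$ has $\ell^2$ norm at most $(1-c_1^2/k^2)^{|I|/2}$, as required.
\end{proof}

\section{Concentrated walks in abelian groups}\label{sec:abelian}

In this section we prove an inverse theorem that loses only constant factors. It uses level sets of the characteristic function and their dual sets, following Hal\'asz~\cite{Hal} and Nguyen and Vu~\cite{NV}; see also \cite{Tao}. We write the group additively.

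\begin{prop}\label{prop:abelian}
Fix $A\ge1$ and $\gamma>0$. Let $(X_i)_{i\in J}$ be independent elements of an abelian group $\Gamma$, where $\gamma n\le|J|\le n$ and $X_i$ takes each value in its finite support $S_i$ with probability at least $1/k$. Suppose that $\rho(J)\ge n^{-A}$. Then there are $I\subseteq J$ with $|I|\ge|J|/2$ and $i_0\in I$ such that the following hold.
\begin{enumerate}
\item[(i)] Some set of size at most $n^{A+1}$ contains $Y_I$ with probability at least $1-1/n$.
\item[(ii)] If $z\in S_{i_0}-S_{i_0}$ has infinite order, and $Z\subseteq\Gamma$ meets every coset of $\langle z\rangle$ in at most $M$ points, then $\Pr(Y_I\in Z)=O(M/\sqrt n)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may translate the steps so that $0\in S_i$, and we may assume that the $S_i$ generate $\Gamma$. Let $\widehat\Gamma$ be the compact group of homomorphisms $\theta:\Gamma\to\RR/\ZZ$, with Haar probability measure $\nu$. For $B\subseteq\widehat\Gamma$, write $hB$ for the $h$-fold sumset. For $I\subseteq J$ define
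\[
\|\theta\|_I=\Big(\sum_{i\in I}\sum_{s\in S_i}\|\theta(s)\|_{\RR/\ZZ}^2\Big)^{1/2},\qquad\rho^*(I)=\int\exp\big(-c\|\theta\|_I^2\big)\,d\nu(\theta),\qquad c=(8k)^{-2}.
\]
The function $\|\cdot\|_I$ is symmetric and subadditive. Expand $|\E e^{2\pi\mathrm i\theta(X_i)}|^2$ as a sum over pairs of values, and apply $1-\cos2\pi x\ge8\|x\|_{\RR/\ZZ}^2$ to the pairs containing $0$. Together with Fourier inversion, this gives
\begin{equation}\label{eq:fourier}
\rho(I)\le\rho^*(I).
\end{equation}
The same bound holds for any distributions on the sets $S_i$ whose atoms are all at least $1/(8k)$. Note also that $\rho^*(I)\ge\rho^*(J)\ge n^{-A}$.

\smallskip\noindent\emph{Step 1: choosing $I$.}
Let $I_0=J$. For $0\le j\le L:=\lfloor0.1\log_{10}n\rfloor$, put
\[
B_j=\{\theta:\|\theta\|_{I_j}\le10^j\log n\},
\]
and let $I_{j+1}$ consist of those $i\in I_j$ for which the average of $\sum_{s\in S_i}\|\theta(s)\|_{\RR/\ZZ}^2$ over $B_j$ is at most $n^{-1/2}$. Each round removes at most $n^{0.7}\log^2n$ indices, so $|I_j|\ge|J|/2$ throughout. The sets $B_j$ are compact and symmetric, and $B_j\subseteq2B_j\subseteq B_{j+1}$. Moreover
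\[
\nu(B_0)\ge\rho^*(J)-e^{-c\log^2n}\ge n^{-A}/2.
\]
By pigeonholing, there is $j\le L-3$ with $\nu(B_{j+3})\le\Lambda\nu(B_j)$, where $\Lambda=O(1)$. Set $B=B_j$, $I=I_{j+2}$ and $\rho^*=\rho^*(I)$.

Let $\theta\in B$, $i\in I$ and $s\in S_i$. Both $B$ and $\theta+B$ are subsets of $B_{j+1}$ of relative measure at least $1/\Lambda$. Average the triangle inequality for $\theta=(\theta+\varphi)-\varphi$ over $\varphi\in B$. By the definition of $I_{j+2}$, we obtain
\begin{equation}\label{eq:tiny}
\|\theta(s)\|_{\RR/\ZZ}\le2\Lambda^{1/2}n^{-1/4}.
\end{equation}

\smallskip\noindent\emph{Step 2: a space of bounded dimension.}
Let $x(\theta)$ be the real vector, indexed by the pairs $(i,s)$ with $i\in I$ and $s\in S_i$, whose entries are the representatives of $\theta(s)$ in $(-1/2,1/2]$. Its Euclidean norm is $|x(\theta)|=\|\theta\|_I$. By \eqref{eq:tiny}, the map $x$ is additive on sums of at most $h:=\lfloor n^{1/5}\rfloor$ elements of $B$.

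Put $d=\lceil5A\rceil+1$. We claim that $\spn x(B)$ has dimension less than $d$. Otherwise, let $\pi$ be a linear surjection from this span onto $\RR^d$, and choose $\theta_1,\dots,\theta_d\in B$ to maximise $|\det(\pi x(\theta_1),\dots,\pi x(\theta_d))|$. By Cramer's rule, every point of $\pi x(B)$ has coordinates in $[-1,1]$ with respect to this basis. So the translates $B+3\sum_lu_l\theta_l\subseteq hB$, for integers $0\le u_l\le h/(4d)$, are pairwise disjoint. This gives $(h/(4d))^dn^{-A}/2\le1$, which is false for large $n$.

We may therefore fix a subspace $E$ of dimension exactly $d$ that contains $x(B)$, and hence contains $x(hB)$.

\smallskip\noindent\emph{Step 3: the dual sets are small.}
For $0<\lambda\le1$ let $\Theta_\lambda=\{\theta\in4B:|x(\theta)|\le\lambda\}$. We claim that
\begin{equation}\label{eq:theta}
\rho^*=O\big(\lambda^{-d}\nu(\Theta_\lambda)\big).
\end{equation}
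Take a maximal family of disjoint translates $\varphi+B$ with $\varphi\in B_{j+2}$. They lie in $B_{j+3}$, so there are at most $\Lambda$ of them, and the corresponding sets $\varphi+2B$ cover $B_{j+2}$. For $1\le u\le\log n$, the set $D_u=\{\theta:\|\theta\|_I\le u\}$ is contained in $B_{j+2}$.

Consider a nonempty piece $D_u\cap(\varphi+2B)$ and a point $\theta_0$ in it. The map $\theta\mapsto x(\theta-\theta_0)$ sends this piece into the ball of radius $2u$ in $E$, which is covered by $O((u/\lambda)^d)$ balls of diameter $\lambda$. Two points of the piece that are sent into the same small ball differ by an element of $\Theta_\lambda$. Hence $\nu(D_u)=O((u/\lambda)^d\nu(\Theta_\lambda))$. Now
\[
\rho^*\le\sum_{u=1}^{\lfloor\log n\rfloor}e^{-c(u-1)^2}\nu(D_u)+e^{-c\lfloor\log n\rfloor^2},
\]
and the last term is at most $\rho^*/2$. This proves \eqref{eq:theta}.

Let $Q_\lambda$ be the set of $y\in\Gamma$ such that $\|\theta(y)\|_{\RR/\ZZ}\le1/6$ for all $\theta\in\Theta_\lambda$. At each such $y$, the Fourier transform of the indicator of $\Theta_\lambda$ has modulus at least $\nu(\Theta_\lambda)/2$. Parseval's identity and \eqref{eq:theta} give
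\begin{equation}\label{eq:dual}
|Q_\lambda|\le4/\nu(\Theta_\lambda)=O(\lambda^{-d}/\rho^*).
\end{equation}

\smallskip\noindent\emph{Step 4: the walk stays in the dual sets.}
Let $p_{i,s}$ be the orthogonal projection onto $E$ of the standard basis vector indexed by $(i,s)$. Put $\tau_i^2=\sum_{s\in S_i}|p_{i,s}|^2$, so that $\sum_{i\in I}\tau_i^2=d$. Choose $i_0\in I$ with $\tau_{i_0}^2\le d/|I|=O(1/n)$. Define
\[
\zeta=\sum_{i\in I}\big(p_{i,X_i}-\E p_{i,X_i}\big)\in E.
\]
Since $\E|\zeta|^2\le d$, there is an outcome $(y_0,\zeta_0)$ of $(Y_I,\zeta)$ with $|\zeta_0|\le\sqrt d$. For $\theta\in4B$, for $z=s-s'$ with $s,s'\in S_{i_0}$, and for any integer $l$, we have
\[
\theta(Y_I+lz-y_0)\equiv\big\langle\zeta-\zeta_0+l(p_{i_0,s}-p_{i_0,s'}),\,x(\theta)\big\rangle\pmod1.
\]
If $R\ge1$, $|\zeta|\le R$ and $0\le l\le\sqrt n$, then the first vector in this inner product has norm $O(R)$. Let $P_R=y_0+Q_{1/(C_0R)}$ for a sufficiently large constant $C_0$. Using \eqref{eq:dual}, we conclude that
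\begin{equation}\label{eq:support}
|P_R|=O(R^d/\rho^*),\qquad\text{and}\qquad Y_I+lz\in P_R\ \text{ whenever }|\zeta|\le R\text{ and }0\le l\le\sqrt n.
\end{equation}

\smallskip\noindent\emph{Step 5: tail estimates.}
For a unit vector $w\in E$, Hoeffding's lemma gives $\E e^{\langle\zeta,w\rangle}\le\prod_ie^{\tau_i^2/2}=e^{d/2}$. If we reweight the probability space in proportion to $e^{\langle\zeta,w\rangle}$, then the steps remain independent, and their atoms are at least $e^{-2}/k\ge1/(8k)$. So \eqref{eq:fourier} applies to the reweighted steps, and $\E[e^{\langle\zeta,w\rangle}1_{Y_I=y}]\le e^{d/2}\rho^*$ for every $y$. Let $w$ run over an orthonormal basis of $E$ and its negative. For all $R\ge0$ we obtain
\begin{equation}\label{eq:tails}
\Pr(|\zeta|\ge R)=O\big(e^{-R/\sqrt d}\big),\qquad\Pr(|\zeta|\ge R\text{ and }Y_I=y)=O\big(e^{-R/\sqrt d}\rho^*\big).
\end{equation}

Part (i) follows from \eqref{eq:support} and \eqref{eq:tails} with $R=\log^2n$. For (ii), let $Z_R$ be the set of $y\in Z$ such that $y+lz\in P_R$ for all integers $0\le l\le\sqrt n$. On such pairs, the map $(y,l)\mapsto y+lz$ is at most $M$-to-one, so $|Z_R|\le M|P_R|/\sqrt n$. Splitting according to the integer $R$ with $R-1\le|\zeta|<R$, we find that
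\[
\Pr(Y_I\in Z)\le\sum_{R\ge1}|Z_R|\cdot O\big(e^{-R/\sqrt d}\rho^*\big)=O\Big(\frac M{\sqrt n}\sum_{R\ge1}R^de^{-R/\sqrt d}\Big)=O\Big(\frac M{\sqrt n}\Big).\qedhere
\]
\end{proof}

\section{Concentrated walks in non-abelian groups}\label{sec:nonabelian}

In this section we prove the counterpart of Proposition~\ref{prop:abelian}(ii) for non-abelian $G$. The numerical exponents are not optimised.

\begin{prop}\label{prop:nonabelian}
Fix $A\ge1$. Suppose that $G$ is not abelian, and that some interval $J$ has $|J|\ge n^{0.9}$ and $\rho(J)\ge n^{-A}$. Then $G$ has a central element $z$ of infinite order with the following property. If $Z\subseteq G$ meets every coset of $\langle z\rangle$ in at most $M$ points, then $\Pr(Y\in Z)=O(Mn^{-0.7})$.
\end{prop}

\begin{proof}
Let $\varepsilon=1/(200(A+1))$. If some interval $I\subseteq J$ has $|I|\ge n^{-2\varepsilon}|J|$ and $\rho(I)>n^{0.1}\rho(J)$, replace $J$ by $I$. This can happen at most $10A$ times. Afterwards, every interval $I\subseteq J$ with $|I|\ge n^{-2\varepsilon}|J|$ satisfies $|I|\ge n^{0.8}$ and $\rho(I)\le n^{0.1}\rho(J)$.

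Split $J$ into two halves. By Cauchy--Schwarz, $\rho(J)$ is at most the product of the $\ell^2$ norms of the two corresponding distributions. So one half has $\kappa\ge\rho(J)$ in Lemma~\ref{lem:invariant}, where $G$ acts on itself by left multiplication and $x=1$. Let $I,B,y,\Sigma,r$ be given by that lemma, and note that $|I|\ge n^{-2\varepsilon}|J|$. By Fact~\ref{fact:free},
\begin{equation}\label{eq:BB}
|BB|\le2/\rho(J)\le\min\big(2n^A,\ 2n^{0.1}/\rho(I)\big).
\end{equation}

Since $r\ge n^{0.4}/2$, we have $|\Sigma^r|\le r^{3A}$. By Theorem~\ref{thm:gromov}, the group $\langle\Sigma\rangle$ has a nilpotent subgroup of finite index. This subgroup is dense, because $G$ is connected. So $G$ is nilpotent, of some class $q$ with $2\le q\le m^2$, and the dense subgroup $\langle\Sigma\rangle$ has the same class. Hence some iterated commutator $z=[s_1,\dots,s_q]$ with $s_i\in\Sigma$ is nontrivial. It is central in $G$. It is also unipotent, as it lies in the derived group of a connected solvable group, and so it has infinite order.

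In a group of class $q$ the $q$-fold commutator is multiplicative in each variable, so $z^{ab}=[s_1^a,s_2^b,s_3,\dots,s_q]$. Every integer $0\le l\le u^2$ has the form $ua+b$ with $0\le a,b\le u$, which gives $z^l\in\Sigma^{O(u)}$. Therefore $B$ contains $1,z,\dots,z^{L-1}$ for some $L=\Omega(r^2)=\Omega(n^{0.8})$.

Now condition on the steps outside $I$. The event $Y\in Z$ becomes $Y_I\in Z'$ for a two-sided translate $Z'$ of $Z$. Since $z$ is central, $Z'$ also meets every coset of $\langle z\rangle$ in at most $M$ points. Counting the products $gz^l\in yBB$ with $g\in Z'\cap yB$ and $0\le l<L$ shows that $|Z'\cap yB|\le M|BB|/L$. We may assume that $M\ge1$, and then \eqref{eq:BB} gives
\[
\Pr(Y_I\in Z')\le\frac1n+\rho(I)\frac{M|BB|}L=O(Mn^{-0.7}).\qedhere
\]
\end{proof}

\section{The sharp bound for all groups}\label{sec:main}

In this section we prove Theorem~\ref{thm:linear}, by induction on the pair $(\dim G,m)$ in lexicographic order. If $G$ is trivial then the probability is zero. If $W$ contains a nonzero $G$-invariant subspace, then we pass to the quotient space and apply the inductive hypothesis. So we assume throughout that $G$ is nontrivial and that $W$ contains no nonzero $G$-invariant subspace. In particular, no nonzero vector has its whole orbit in $W$.

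The inductive hypothesis enters through the following lemma. It is only invoked in ambient dimension at most $2^m$, so the resulting constants depend only on $m$ and $k$.

\begin{lem}\label{lem:induction}
If a subspace $U\ne0$ is invariant under a nontrivial normal subgroup $K$ of $G$, then $\Pr(YU\subseteq W)=O(n^{-1/2})$.
\end{lem}

\begin{proof}
We may assume that $K$ is closed. Let $\tilde G$ be the preimage of $G$ in $\GL_m(\CC)$, which is connected.

Suppose first that $K$ is finite, and hence central. Let $\tilde z$ be a lift of a nontrivial element of $K$. For $g\in\tilde G$ the commutator $[g,\tilde z]$ is a scalar matrix of determinant one, so it is the identity by connectedness. Thus the eigenspaces of $\tilde z$ are proper $G$-invariant subspaces. One of them, say $E$, contains a nonzero vector $u\in U$. Apply the inductive hypothesis to the image of $G$ in $\PGL(E)$, the vector $u$ and the subspace $W\cap E$.

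Now suppose that $\dim K>0$. Let $j=\dim U$, and let $\omega$ span the line $\bigwedge^jU$. Then $\omega$ is a common eigenvector for the preimage of $K^0$ in $\tilde G$. This preimage has finitely many common eigenspaces in $\bigwedge^j\CC^m$. They are permuted by $\tilde G$, so each of them is preserved by $\tilde G$. Let $E$ be the one containing $\omega$. The image of $G$ in $\PGL(E)$ has dimension less than $\dim G$. Since $gU\subseteq W$ if and only if $g\omega\in E\cap\bigwedge^jW$, the inductive hypothesis applies again.
\end{proof}

The next lemma supplies the sets $Z$ to which we apply Propositions~\ref{prop:abelian} and~\ref{prop:nonabelian}.

\begin{lem}\label{lem:sml}
For every central $z\in G$ of infinite order there is a set $Z\subseteq G$, meeting each coset of $\langle z\rangle$ in at most $M_m$ points, such that
\[
\Pr(Yv\in W)\le\Pr(Y\in Z)+O(n^{-1/2}).
\]
\end{lem}

\begin{proof}
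Let $\tilde z$ be a lift of $z$, with multiplicative Jordan decomposition $\tilde z=su$. For $a\ge1$ put $U_a=\CC[\tilde z^a]v$. The matrices $s^a$ and $u^a$ are polynomials in $\tilde z^a$, and $u=\exp(a^{-1}\log u^a)$ is a polynomial in $u^a$. So $\CC[\tilde z^a]=\CC[s^a,u]$. This algebra depends only on which eigenvalues of $s$ have equal $a$th powers, so there are at most $m^m$ distinct subspaces $U_a$. Each $U_a$ is invariant under the nontrivial normal subgroup $\langle z^a\rangle$. By Lemma~\ref{lem:induction}, the stated inequality holds for
\[
Z=\{g\in G:gv\in W,\text{ and }gU_a\not\subseteq W\text{ for all }a\ge1\}.
\]

Fix $g\in G$, with lift $\tilde g$. Since $\CC$ is uncountable, there is a linear form $\ell$ that vanishes on $W$ and is nonzero on each of the vectors $\tilde g\tilde z^jv$, $j\in\ZZ$, that lie outside $W$. The sequence $\ell(\tilde g\tilde z^jv)$ is a linear recurrence of order at most $m$. If $j$ lies in an infinite progression of zeros with difference $a$, then $gz^jU_a\subseteq W$, so $gz^j\notin Z$. By Theorem~\ref{thm:schmidt}, at most $M_m$ integers $j$ have $gz^j\in Z$.
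\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $A=2^m$ and $\varepsilon=1/(100m^2)$. We maintain a block $J$, an algebra $\cA$ of $m\times m$ matrices, and a normal subgroup $K$ of $G$. At all times, $K$ is the set of elements of $G$ whose lifts lie in $\cA$, and $J$ is $O(1)$-confined modulo $K$. Initially $J=\{1,\dots,n\}$, the algebra $\cA$ consists of all matrices, and $K=G$.

Suppose that $K$ is nontrivial. Divide $J$ into consecutive blocks $J_1,\dots,J_m$ of size at least $|J|/(2m)$. If $\rho(J_i;U)\le n^{-A}$ for every $i$ and every subspace $U$ that is not $K$-invariant, then Lemmas~\ref{lem:decoupling} and~\ref{lem:induction} give
\[
\Pr(Yv\in W)\le\frac2n+\Pr\big(YK(\CC v)\subseteq W\big)=O(n^{-1/2}),
\]
and we are done.

Otherwise, choose $i$ and a subspace $U$ that is not $K$-invariant with $\rho(J_i;U)>n^{-A}$. Let $\Omega$ be the orbit of $U$. We find a block $I\subseteq J_i$ that is $O(1)$-confined modulo $K(\Omega)$, as follows.
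\begin{itemize}
\item If $G$ is not abelian, Corollary~\ref{cor:confined} gives such a block with $|I|\ge n^{-\varepsilon}|J_i|$.
\item If $G$ is abelian, then $K(\Omega)$ is the stabiliser of $U$. So $\rho(J_i;U)$ is the largest point probability of $Y_{J_i}$ in $G/K(\Omega)$, and Proposition~\ref{prop:abelian}(i) gives such a block with $|I|\ge|J_i|/2$.
\end{itemize}
Replace $(J,\cA,K)$ by $(I,\cA\cap\cA(\Omega),K\cap K(\Omega))$ and repeat. The subgroup $K$ has become strictly smaller, so $\dim\cA$ has decreased. There are therefore at most $m^2$ rounds. Throughout them we have $|J|\ge n^{0.98}$ if $G$ is not abelian, and $|J|\ge(4m)^{-m^2}n$ if $G$ is abelian.

It remains to consider the case in which $K$ becomes trivial. Then confinement gives $\rho(J)\ge n^{-O(1)}$. If $G$ is not abelian, take $z$ from Proposition~\ref{prop:nonabelian}. If $G$ is abelian, apply Proposition~\ref{prop:abelian} in $G$, and take $z\in S_{i_0}^{-1}S_{i_0}$ of infinite order. Such an element exists, since otherwise this finite set would generate a finite subgroup, which cannot be dense.

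In both cases $z$ is central of infinite order, and the set $Z$ from Lemma~\ref{lem:sml} satisfies $\Pr(Y\in Z)=O(n^{-1/2})$. In the abelian case, this follows by conditioning on the steps outside the set $I$ of Proposition~\ref{prop:abelian} and applying part (ii) to a translate of $Z$. Lemma~\ref{lem:sml} now completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} has the correct dependence on $n$, but the reduction in Section~\ref{sec:prelim} is wasteful in $\beta$. By analogy with the Kolmogorov--Rogozin inequality, we expect the following.

\begin{conjecture}
Let $G$ and $V$ be as in Theorem~\ref{thm:main}. If $X_1,\dots,X_n$ are independent and $X_i$ is $\beta_i$-dispersed, then
\[
\Pr(X_1\cdots X_n\in V)\le C_{m,D}(\beta_1+\dots+\beta_n)^{-1/2}.
\]
\end{conjecture}

The dependence of our constants on $m$ and $D$ is very poor. Improving it substantially is an arithmetic problem, since any such constant also bounds the number of integers $j$ with $g^j\in V$.

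In positive characteristic, the example in the introduction shows that a logarithmic loss is unavoidable. It would be interesting to know whether the bound $n^{-1/2}(\log n)^{O(1)}$ holds over every field. One may also ask whether Theorem~\ref{thm:main} extends to connected algebraic groups that are not linear.

\end{document}
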